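\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qCol}{\ensuremath{q}\textnormal{\textsc{-Coloring}}}
\newcommand{\ListCol}{\textnormal{\textsc{-List Coloring}}}
\newcommand{\qListCol}{\ensuremath{q}\ListCol}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNPpoly}{\mathsf{coNP/poly}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\USplit}{{\cup}\textnormal{\textsc{Split}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Setwise Distinguishable Permutations\\ via Noncrossing Matchings}}
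\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a {\em setwise distinguishable} family of permutations of $[n]$, each member can be told apart from all the others by the image of a single subset. Haviv (MFCS, 2026) proved that the largest such family has size $2^{(2-o(1)) \cdot n}$. We give a short proof of this theorem: noncrossing perfect matchings of $2n$ points can be read as permutations, and those of any given total length are setwise distinguishable by the triangle inequality. The proof is constructive, and it improves the known lower bound from $2^{2n-O(\sqrt{n \log n})}$ to $2^{2n-O(\log n)}$. The same idea simplifies the application to kernelization lower bounds for graph coloring.
\end{abstract}

\section{Introduction}

Many questions in extremal combinatorics ask how large a family can be if each member must be separated from the rest in a prescribed way. Classical examples are Sperner's theorem on antichains~\cite{Sperner28} and the set-pair theorem of Bollob\'as~\cite{Bollobas65}. A basic way to build a large antichain is to take all sets of one size. More generally, one looks for a statistic that must change whenever two objects are in conflict, and keeps the objects that share its most popular value.

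For permutations, both agreement and disagreement have been studied. Frankl and Deza~\cite{FranklDeza77} considered families in which every two members agree at some point, and Ellis~\cite{Ellis12} considered agreement on the image of a set of given size. Pointwise disagreement is the subject of permutation codes (see~\cite{Cameron10}). This paper concerns a setwise form of disagreement, introduced by Haviv~\cite{Haviv26}, and shows that the most-popular-value principle solves the corresponding extremal problem up to a polynomial factor.

\subsection{Setwise Distinguishable Permutations}

We write $[n]=\{1,\ldots,n\}$, and $\pi(A)$ for the image of a set $A$ under a map $\pi$. Logarithms are binary.

\begin{definition}[\cite{Haviv26}]
Let $\calF$ be a family of permutations of $[n]$. A set $A \subseteq [n]$ {\em distinguishes} $\pi \in \calF$ if the only $\sigma \in \calF$ with $\sigma(A)=\pi(A)$ is $\pi$ itself. The family is {\em setwise distinguishable} if each of its members is distinguished by some set. The maximum size of such a family is denoted by $m(n)$.
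\end{definition}

Counting the pairs $(A,\pi(A))$ shows that $m(n) \leq 4^n$. The main result of~\cite{Haviv26} is that this bound has the right exponential order.

\begin{theorem}[\cite{Haviv26}]\label{thm:main}
\[ m(n) = 2^{(2-o(1)) \cdot n}. \]
\end{theorem}

The proof in~\cite{Haviv26} reformulates the problem in terms of pairs of sets, arranges blocks of equal size around a cycle, and considers pairs that halve every block. For each pair it builds a permutation, and it rules out the other pairs by examining a block at which they start to differ. After handling divisibility and optimizing the block size, this gives $m(n) \geq 2^{2n-O(\sqrt{n\log n})}$.

Our proof has no blocks and no parameter to optimize. We draw a permutation as a perfect matching of $2n$ points on a line, and observe that noncrossing matchings of equal total length form a setwise distinguishable family. The verification is a single application of the triangle inequality. Since the length takes at most $n^2$ values, we get
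\[ m(n) \geq \frac{C_n}{n^2}, \qquad\mbox{where}\qquad C_n = \frac{1}{n+1}\binom{2n}{n} \]
is the Catalan number. This reduces the gap between the bounds of~\cite{Haviv26} to a polynomial factor (see Theorem~\ref{thm:final}). Independently of this proof, we also show that $m(n) \leq C_n$.

The ingredients are familiar from other settings. The length is a variant of the total displacement of a permutation~\cite{DiaconisG77}, and on noncrossing matchings it is an affine function of the nesting number used by Russell and Tymoczko~\cite{RussellT19}. The monotonicity behind our inequality is akin to the triangularity properties of noncrossing matchings in representation theory (see~\cite{BrundanS11,RussellT19}), although we use no result from that area. To our knowledge, these ideas have not been applied to $m(n)$ before.

\subsection{Graph Coloring Kernelization}

The quantity $m(n)$ arose from a question on preprocessing. For a graph family $\calG$, an instance of $\qCol$ on $\calG+k\mathrm{v}$ graphs~\cite{Cai03} is a graph $G$ together with $k$ vertices whose deletion puts it in $\calG$. The parameter is $k$, and the question is whether $G$ is $q$-colorable. Let $\USplit$ be the family of disjoint unions of split graphs. For this family, Jansen and Kratsch~\cite{JansenK13} gave a polynomial kernel of degree $2^{(2+o(1)) \cdot q}$, and a conditional lower bound of $2^{(1-o(1)) \cdot q}$ on the degree. Haviv raised the lower bound as follows.

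\begin{theorem}[\cite{Haviv26}]\label{thm:kernel}
Assume that $\NP \not\subseteq \coNPpoly$. For some $g:\N\to\N$ with $g(q)=2^{(2-o(1)) \cdot q}$, all large $q$, and all $\eps>0$, there is no kernel of size $O(k^{g(q)-\eps})$ for $\qCol$ on $\USplit+k\mathrm{v}$ graphs.
\end{theorem}

The original proof needs an additional covering property of the set pairs, which it derives from K\H{o}nig's edge-coloring theorem. We obtain the same bound without that step. Here we do keep Haviv's blocks, but we place them along a path and use color lists to force all arcs to have length one.

\subsection{Outline}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:perm} and Theorem~\ref{thm:kernel} in Section~\ref{sec:kernel}. Two open questions appear in Section~\ref{sec:conclude}.

\section{Setwise Distinguishable Permutations}\label{sec:perm}

We first recall the counting argument for the upper bound.

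\begin{lemma}[\cite{Haviv26}]\label{lem:upper}
For all $n \geq 1$, we have $m(n) \leq \binom{2n}{n}$.
\end{lemma}

\begin{proof}
Assign to each member $\pi$ of a setwise distinguishable family a pair $(A,\pi(A))$, where $A$ distinguishes $\pi$. Different members get different pairs, and there are $\sum_{j=0}^n \binom{n}{j}^2=\binom{2n}{n}$ pairs of subsets of $[n]$ of equal size.
\end{proof}

For the lower bound, define the {\em diagram} of a permutation $\pi$ of $[n]$ to be the perfect matching of $[2n]$ with the arcs $\{2x-1,\,2\pi(x)\}$, $x \in [n]$. Put
\[ d_\pi(x) = 2\pi(x)-(2x-1) \qquad\mbox{and}\qquad \ell(\pi)=\sum_{x \in [n]} |d_\pi(x)|, \]
and call $\ell(\pi)$ the {\em length} of $\pi$. Note that $d_\pi(x)$ is never zero. A matching is {\em noncrossing} if it has no two arcs $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$, and a permutation is {\em noncrossing} if its diagram is.

\begin{lemma}\label{lem:catalan}
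There are $C_n$ noncrossing permutations of $[n]$, and no two of their diagrams have the same set of left endpoints.
\end{lemma}

\begin{proof}
Writing an opening bracket at every left endpoint and a closing bracket at every right endpoint is the standard bijection between the noncrossing perfect matchings of $[2n]$ and the $C_n$ balanced bracket sequences of length $2n$ (see, e.g.,~\cite{Stanley15}). In such a matching, the points under an arc are matched among themselves, so every arc joins an odd point to an even one. Hence the matching is the diagram of a unique permutation.
\end{proof}

The next theorem is the heart of the proof.

\begin{theorem}\label{thm:level}
For all $n$ and $s$, the family $\calF_s$ of noncrossing permutations of $[n]$ of length $s$ is setwise distinguishable. Specifically, each $\pi \in \calF_s$ is distinguished by $A_\pi=\{x \in [n] \mid d_\pi(x)>0\}$.
\end{theorem}

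\begin{proof}
Let $\pi,\sigma \in \calF_s$, put $A=A_\pi$, and suppose that $\sigma(A)=\pi(A)$. The two permutations then have the same image on the complement of $A$ as well. The sum of $d_\pi$ over a set depends only on that set and its image, so
\[ s \;=\; \sum_{x \in A} d_\pi(x)-\sum_{x \notin A} d_\pi(x) \;=\; \sum_{x \in A} d_\sigma(x)-\sum_{x \notin A} d_\sigma(x) \;\leq\; \sum_{x \in [n]} |d_\sigma(x)| \;=\; s. \]
Equality forces $d_\sigma$ to be positive on $A$ and negative outside $A$. Thus in both diagrams the left endpoints are the points $2x-1$ with $x \in A$ and the points $2y$ with $y \notin \pi(A)$. By Lemma~\ref{lem:catalan}, $\sigma=\pi$.
\end{proof}

Choosing the most popular length yields the following bounds, which imply Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:final}
For all $n \geq 1$,
\[ \frac{4^n}{4n^{7/2}} \;\leq\; \frac{C_n}{n^2} \;\leq\; m(n) \;\leq\; \binom{2n}{n} \;\leq\; \frac{4^n}{\sqrt{n}}. \]
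\end{theorem}

\begin{proof}
The length of a permutation is the sum of the right endpoints of its diagram minus the sum of the left ones. It is therefore a positive integer not exceeding $\sum_{i=n+1}^{2n}i-\sum_{i=1}^{n}i=n^2$. By Lemma~\ref{lem:catalan}, some $\calF_s$ has at least $C_n/n^2$ members, so Theorem~\ref{thm:level} gives $m(n) \geq C_n/n^2$. The rest follows from Lemma~\ref{lem:upper} and the standard estimates $4^n/(2\sqrt{n}) \leq \binom{2n}{n} \leq 4^n/\sqrt{n}$.
\end{proof}

\paragraph*{Explicitness.}
For a fully explicit family, with no choice of $s$, one can write the length on a few spare elements. For large $n$, let $r=\lceil 2\log n\rceil$ and $n'=n-2r$. Extend each noncrossing permutation $\pi$ of $[n']$ to $[n]$ as follows: for $i \in [r]$, swap $n'+i$ with $n'+r+i$ if the $i$th binary digit of $\ell(\pi)<2^r$ is $1$, and fix both otherwise. The image of $A_\pi \cup \{n'+1,\ldots,n'+r\}$ under the extension of $\sigma$ reveals both $\sigma(A_\pi)$ and $\ell(\sigma)$. By Theorem~\ref{thm:level}, these $C_{n'}=2^{2n-O(\log n)}$ extensions are setwise distinguishable.

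\medskip

We end the section with a complement, not needed for Theorem~\ref{thm:main}, which shows that the Catalan number is also an upper bound. The first half of its proof is the classical uncrossing argument for binary invariants, associated with Rumer, Teller, and Weyl~\cite{RTW32}.

\begin{proposition}\label{prop:catalan}
For all $n \geq 1$, we have $m(n) \leq C_n$.
\end{proposition}

\begin{proof}
For a perfect matching $M$ of $[2n]$, let $p_M$ be the real polynomial $\prod (z_b-z_a)$, where the product is over the arcs $\{a,b\} \in M$ with $a<b$. If $M$ has arcs $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$, then the identity
\[ (z_c-z_a)(z_d-z_b)=(z_b-z_a)(z_d-z_c)+(z_d-z_a)(z_c-z_b) \]
gives $p_M=p_{M'}+p_{M''}$ for two perfect matchings $M'$ and $M''$. All three polynomials take positive integer values at $(1,2,\ldots,2n)$. By induction on this value, every $p_M$ is a sum of polynomials of noncrossing matchings. Hence the polynomials $p_M$ span a space of dimension at most $C_n$.

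If $M$ is the diagram of $\pi$, then $p_M=\pm\prod_{x}(z_{2x-1}-z_{2\pi(x)})$, and its monomials are exactly
\[ \prod_{x \in A} z_{2x-1} \cdot \prod_{y \notin \pi(A)} z_{2y}, \qquad A \subseteq [n]. \]
Such a monomial determines both $A$ and $\pi(A)$. So in a setwise distinguishable family, the polynomial of each member has a monomial that occurs for no other member. These polynomials are therefore linearly independent, and there are at most $C_n$ of them.
\end{proof}

\section{Graph Coloring Kernelization}\label{sec:kernel}

We now adapt the argument of Theorem~\ref{thm:level} to list coloring and deduce Theorem~\ref{thm:kernel}.

\subsection{Preliminaries}

\paragraph*{Kernelization.}
A {\em kernel of size $f(k)$} for a parameterized problem is a polynomial-time algorithm that turns each instance with parameter $k$ into an equivalent instance of size at most $f(k)$.

\paragraph*{Graph Coloring.}
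An instance of $\qListCol$ is a graph with a list of colors from $[q]$ at each vertex. It is a $\YES$ instance if a proper coloring can be chosen from the lists, and a $\NO$ instance otherwise. A $\NO$ instance is {\em irreducible} if the deletion of any one vertex makes it a $\YES$ instance. A graph is {\em split} if its vertices can be divided into a clique and an independent set. As in~\cite{Haviv26}, the passage to kernel lower bounds is provided by the following theorem.

\begin{theorem}[{\cite[Theorem~4]{JansenK13}}]\label{thm:JK}
Let $q \geq 3$, and let $\calG$ be closed under disjoint union. Suppose that some graph in $\calG$ on $N \geq 3$ vertices underlies an irreducible $\NO$ instance of $(q-2)\ListCol$. If $\qCol$ on $\calG+k\mathrm{v}$ graphs has a kernel of size $O(k^{N-\eps})$ for some $\eps>0$, then $\NP \subseteq \coNPpoly$.
\end{theorem}

\subsection{Irreducible NO Instances of List Coloring on Split Graphs}

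The bound below is that of~\cite{Haviv26}, as is the device of representing a pair of sets by a neighborhood and a list.

\begin{theorem}\label{thm:NO}
If $b$, $t$, and $q$ are positive integers with $q \geq 2bt$, then some split graph with at least $\binom{2b}{b}^{2t-1}$ vertices underlies an irreducible $\NO$ instance of $\qListCol$.
\end{theorem}

\begin{proof}
Take disjoint layers $D_0,\ldots,D_{2t}$, the first and last of size $b$ and the others of size $2b$, and write $h(z)=i$ for $z \in D_i$. The odd layers form a clique $K$ on $2bt$ vertices, and the $2bt$ elements of the even layers serve as colors. The list of $x \in K$ is $D_{h(x)-1} \cup D_{h(x)+1}$. A proper list coloring of $K$ is thus a bijection $\pi$ from $K$ to these colors with $h(\pi(x))-h(x)=\pm 1$ for all $x$. Call such a bijection {\em admissible}, and define
\[ A_\pi=\{x \in K \mid h(\pi(x))>h(x)\}, \qquad \calQ=\{(A_\pi,\pi(A_\pi)) \mid \pi \mbox{ is admissible}\}. \]

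To bound $|\calQ|$, split each of $D_1,\ldots,D_{2t-1}$ into an upper and a lower part of size $b$, and regard all of $D_0$ as upper and all of $D_{2t}$ as lower. Matching the upper part of $D_i$ to the lower part of $D_{i+1}$ for $0 \leq i<2t$ gives an admissible $\pi$. For this $\pi$, the set $A_\pi$ consists of the upper vertices and $\pi(A_\pi)$ of the lower colors. The pair determines the splitting, so $|\calQ| \geq \binom{2b}{b}^{2t-1}$.

We claim that for each admissible $\pi$, exactly one pair $(A,B) \in \calQ$ satisfies $\pi(A)=B$, namely $(A_\pi,\pi(A_\pi))$. Indeed, suppose that $\pi(A)=B$, where $(A,B)=(A_\sigma,\sigma(A_\sigma))$ for an admissible $\sigma$. The sum of $h(\pi(x))-h(x)$ over $A$ is the same as for $\sigma$, so it equals $|A|$. Likewise, the sum over $K \setminus A$ equals $-|K \setminus A|$. Every term is $\pm 1$, hence $A_\pi=A$, proving the claim.

Now add, for each $(A,B) \in \calQ$, a new vertex with neighborhood $A$ and list $B$. The resulting graph is split. As $|A|=|B|$, an admissible $\pi$ leaves this vertex without an available color exactly when $\pi(A)=B$. By the claim, each admissible $\pi$ blocks exactly one new vertex, and by the definition of $\calQ$, each new vertex is blocked by some admissible $\pi$. We thus have a $\NO$ instance that becomes a $\YES$ instance when any new vertex is deleted. A minimal set of vertices inducing a $\NO$ instance must therefore include all $|\calQ|$ new vertices, and it gives the required irreducible instance.
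\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For large $q$, let $b=\lfloor\sqrt{q\log q}\rfloor$, $t=\lfloor (q-2)/(2b)\rfloor$, and $g(q)=\binom{2b}{b}^{2t-1}$. For the remaining $q$, let $g(q)=1$. Since $\log\binom{2b}{b}=2b-O(\log b)$ and $2t-1=q/b-O(1)$, we have
\[ \log g(q)=2q-O\Big(b+\frac{q\log b}{b}\Big)=2q-O\big(\sqrt{q\log q}\big). \]
Theorem~\ref{thm:NO} supplies an irreducible $\NO$ instance of $(q-2)\ListCol$ on a split graph with $N \geq g(q) \geq 3$ vertices. The family $\USplit$ contains this graph and is closed under disjoint union, so Theorem~\ref{thm:JK} completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Theorem~\ref{thm:final} and Proposition~\ref{prop:catalan} show that
\[ C_n/n^2 \leq m(n) \leq C_n, \]
so $m(n)=4^n/n^{\Theta(1)}$. We do not know the correct power of $n$.

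For list coloring, we have matched the bound of~\cite{Haviv26} but not improved it. A $\NO$ instance has to block every coloring of its clique, whereas the pairs coming from a single family $\calF_s$ need not account for permutations of other lengths. It remains open whether split graphs carry irreducible $\NO$ instances of $\qListCol$ with $4^q/q^{O(1)}$ vertices.

\begin{thebibliography}{99}

\bibitem{Bollobas65}
B.~Bollob\'as.
On generalized graphs.
{\em Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{BrundanS11}
J.~Brundan and C.~Stroppel.
Highest weight categories arising from Khovanov's diagram algebra I: cellularity.
{\em Mosc. Math. J.}, 11(4):685--722, 2011. arXiv:0806.1532.

\bibitem{Cai03}
L.~Cai.
Parameterized complexity of vertex colouring.
{\em Discrete Appl. Math.}, 127(3):415--429, 2003.

\bibitem{Cameron10}
P.~J. Cameron.
Permutation codes.
{\em European J. Combin.}, 31(2):482--490, 2010.

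\bibitem{DiaconisG77}
P.~Diaconis and R.~L. Graham.
Spearman's footrule as a measure of disarray.
{\em J. Roy. Statist. Soc. Ser. B}, 39(2):262--268, 1977.

\bibitem{Ellis12}
D.~Ellis.
Setwise intersecting families of permutations.
{\em J. Combin. Theory Ser. A}, 119(4):825--849, 2012.

\bibitem{FranklDeza77}
P.~Frankl and M.~Deza.
On the maximum number of permutations with given maximal or minimal distance.
{\em J. Combin. Theory Ser. A}, 22(3):352--360, 1977.

\bibitem{Haviv26}
I.~Haviv.
Setwise distinguishable permutations.
In {\em Proc. 51st MFCS}, volume 386 of {\em LIPIcs}, pages 83:1--83:9, 2026. arXiv:2606.21298.

\bibitem{JansenK13}
B.~M.~P. Jansen and S.~Kratsch.
Data reduction for graph coloring problems.
{\em Inf. Comput.}, 231:70--88, 2013.

\bibitem{RTW32}
G.~Rumer, E.~Teller, and H.~Weyl.
Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten.
{\em Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.}, pages 499--504, 1932.

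\bibitem{RussellT19}
H.~M. Russell and J.~S. Tymoczko.
The transition matrix between the Specht and web bases is unipotent with additional vanishing entries.
{\em Int. Math. Res. Not.}, 2019(5):1479--1502, 2019. arXiv:1701.01868.

\bibitem{Sperner28}
E.~Sperner.
Ein Satz \"uber Untermengen einer endlichen Menge.
{\em Math. Z.}, 27:544--548, 1928.

\bibitem{Stanley15}
R.~P. Stanley.
{\em Catalan Numbers}.
Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
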